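\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rH}{\rho_{\mathbb{H}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bk}{\backslash}

\begin{document}
\title{Hyperbolic zero packing below the circular cell bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the hyperbolic zero packing density is less than $0.0522$. This
disproves the lower bound $0.0522117\ldots$ conjectured by Hedenmalm, which is the
discrepancy of a circular cell. Equivalently, the maximal asymptotic variance of the
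Beurling transform is greater than $0.9478$. The counterexample is the derivative of
order $1/20$ of an automorphic form of weight $19/20$ for the triangle group
$(2,6,13)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\D$ be the unit disc and let $F$ be holomorphic on $\D$. The function
$(1-|z|^2)|F(z)|$ cannot be identically $1$, since its logarithm is strictly
superharmonic away from the zeros of $F$. In \cite{He1}, H. Hedenmalm measured how
close to $1$ it can be by the hyperbolic zero packing density
\begin{align}\label{rho}
\rH=\liminf_{r\to1^-}\;\inf_F\;\frac{1}{\pi\log\frac{1}{1-r^2}}
\iint\limits_{|z|<r}\bigl((1-|z|^2)|F(z)|-1\bigr)^2\frac{dxdy}{1-|z|^2}.
\end{align}
The infimum is the same whether it is taken over polynomials or over all holomorphic
functions on $\D$. He proved that $\rH>0$ and that
\begin{align}\label{duality}
\Sigma^2=1-\rH .
\end{align}
Here $\Sigma^2$ is the maximal asymptotic variance of the Beurling transform of a
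function supported in $\D$ and bounded by $1$. This constant was introduced by Astala,
Ivrii, Per\"al\"a and Prause \cite{AIPP}, who showed that $\Sigma^2\geq0.87913$. By a
theorem of O. Ivrii \cite{Iv}, the maximal Hausdorff dimension $D(\kappa)$ of a
$\kappa$-quasicircle satisfies
\begin{align}\label{dimension}
D(\kappa)=1+\Sigma^2\kappa^2+o(\kappa^2),\qquad\kappa\to0 .
\end{align}

The value of $\rH$ is not known. If $(1-|z|^2)|F(z)|$ is invariant under a cocompact
Fuchsian group, then the hyperbolic area per zero of $F$ equals the area of the disc
$|z|^2\leq1/3$. This disc, together with the best multiple of $F(z)=z$, is called the
circular cell. The mean of $((1-|z|^2)|F|-1)^2$ over it, with respect to hyperbolic
area, is
\[
\rho_*=1-36\left(\log(2+\sqrt3)-\frac{2}{\sqrt3}\right)^2=0.0522117855\ldots
\]
In \cite{He2}, Hedenmalm showed that the circular cell has positive second variation
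among Neumann cells of the same area, and put forward the conjectural bound
\begin{align}\label{conjecture}
\rH\geq\rho_* .
\end{align}
He also found that zeros placed at the centers of the regular tessellation $\{12,3\}$
give the discrepancy $0.0523107\ldots$, only slightly above $\rho_*$. To our knowledge
this is the best upper bound for $\rH$ in the literature.

Our main result, Theorem \ref{main}, is that \eqref{conjecture} is false:
\[
\rH<0.0522 .
\]
Hence $\Sigma^2>0.9478$, and $D(\kappa)>1+0.9478\,\kappa^2$ for all small $\kappa>0$.
The counterexample is explicit. Let $w$ be the Schwarz triangle function of the group
$(2,6,13)$ which takes the values $0$, $1$, $\infty$ at the points of order $6$, $13$,
$2$. Then $F$ is a constant multiple of
\[
\int_0^1(1-t)^{-1/20}f'(tz)\,dt,\qquad\text{where}\quad
f=w^{-5/8}(1-w)^{-4/5}(w')^{19/20}.
\]

The reason for this choice is the following. The function $f$ is an automorphic form of
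weight $k=19/20$. Lowering the weight from $1$ to $k$ lowers the discrepancy of the
circular cell by an amount of order $1-k$. A derivative of order $1-k$ restores the
growth required in \eqref{rho}, and its cost is only of order $(1-k)^2$. The net gain
must exceed the loss caused by the cells of $f$ not being circular. Both are of size
$10^{-4}$, so both have to be estimated accurately.

The cost of the derivative is estimated in Theorem \ref{transfer} and Lemma
\ref{hardy}. We use the averages of the Taylor coefficients of the M\"obius transforms
of $f$, which were computed for quadratic differentials by L.-P. Teo \cite{Teo}. The
discrepancy of $f$ is estimated in Theorem \ref{discrepancy}. A concavity argument
reduces it to two means which can be expressed through the gamma function, so that no
numerical integration over the surface is needed. We do not determine $\rH$, and we make
no claim about the optimality of the circular cell among individual Neumann cells.

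The paper is arranged as follows. In Section 2, we bound $\rH$ in terms of an arbitrary
automorphic form of weight less than $1$. In Section 3, we construct the form of weight
$19/20$ and compare it with its circular cell. In Section 4, we prove the main theorem.
The numerical values that we use are collected in the appendix.

\section{Automorphic Forms and Zero Packing}
\subsection{Averages of Taylor coefficients}
We give $\D$ the metric $2|dz|/(1-|z|^2)$ of curvature $-1$. Let $G=\PSU(1,1)$, let
$\Gamma\subset G$ be a cocompact Fuchsian group, and fix $0<k<1$. We call a holomorphic
function $f$ on $\D$ an automorphic form of weight $k$ if its modulus
\[
b(z)=(1-|z|^2)^k|f(z)|
\]
is $\Gamma$-invariant. For $g\in G$, we set
\[
f_g(\zeta)=f(g(\zeta))\,g'(\zeta)^k=\sum_{j=0}^\infty c_j(g)\zeta^j ,
\]
with any branch of the power. Then
\begin{align}\label{covariance}
(1-|\zeta|^2)^k|f_g(\zeta)|=b(g(\zeta)).
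\end{align}
It follows that $f_{\gamma g}$ is a unimodular multiple of $f_g$ for $\gamma\in\Gamma$,
so that each $|c_j|$ is a function on $\Gamma\bk G$. We write $\la\,\cdot\,\ra$ for the
mean with respect to the Haar probability measure on $\Gamma\bk G$. A
$\Gamma$-invariant function on $\D$ is regarded as a function of $g$ through the point
$g(0)$. Its mean is then its average with respect to hyperbolic area, and $|c_0|=b$.

Define $d_j$ by $(1-s)^{-2k}=\sum_{j\geq0}d_js^j$, so that
$(j+1)d_{j+1}=(j+2k)d_j$.

\begin{theorem}\label{average}
For every $j\geq0$, we have $\la|c_j|^2\ra=d_j\la b^2\ra$. Moreover, for $g\in G$ and
$0<s<1$,
\begin{align}\label{parseval}
\sum_{j=0}^\infty|c_j(g)|^2s^j\leq\frac{\max b^2}{(1-s)^{2k}} .
\end{align}
\end{theorem}
\begin{proof}
By \eqref{covariance} and Parseval's formula,
\[
\sum_{j=0}^\infty|c_j(g)|^2s^j=\frac{1}{(1-s)^{2k}}\cdot\frac{1}{2\pi}
\int_0^{2\pi}b\bigl(g(\sqrt s\,e^{i\theta})\bigr)^2d\theta .
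\]
This gives \eqref{parseval}. Since Haar measure is right invariant, the mean of
$b(g(\zeta))^2$ over $g$ is $\la b^2\ra$ for every $\zeta$. We take means and compare the
coefficients of $s^j$.
\end{proof}

\begin{remark}
For quadratic differentials, the first assertion is proved in \cite[Section 4.2]{Teo}
by means of the same generating function.
\end{remark}

\subsection{The fractional derivative}
Let $\mathcal A_k$ be the Banach space of holomorphic functions $\phi$ on $\D$ with
$\|\phi\|=\sup(1-|\zeta|^2)^k|\phi(\zeta)|<\infty$. For $\phi\in\mathcal A_k$, we set
\[
\tilde\phi(y)=\phi\left(\frac{y-1}{y+1}\right)\left(\frac{2}{y+1}\right)^{2k},
\qquad\re y>0 .
\]
Then $|\tilde\phi(y)|\leq\|\phi\|(\re y)^{-k}$, and Cauchy's estimate gives
\begin{align}\label{growth}
|\tilde\phi(y)|\leq\|\phi\|\,y^{-k},\qquad|\tilde\phi'(y)|\leq4\|\phi\|\,y^{-k-1},
\qquad y>0 .
\end{align}
Hence
\[
\Lambda(\phi)=C_0\int_{1/k}^\infty\tilde\phi'(y)\left(y-\frac1k\right)^{k-1}dy
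\]
is a bounded linear functional on $\mathcal A_k$. We choose $C_0$ so that
$\Lambda(1)=1$. By dominated convergence, $\Lambda$ is also continuous along bounded
sequences which converge locally uniformly. Let
\[
\lambda_j=\Lambda(\zeta^j),\qquad\tau=\frac{1-k}{1+k}.
\]

\begin{lemma}\label{recursion}
We have $\lambda_0=1$, $\lambda_1=0$, and
\[
(j+2k)\lambda_{j+1}=j\bigl((1+\tau)\lambda_j-\tau\lambda_{j-1}\bigr),\qquad j\geq1 .
\]
\end{lemma}
\begin{proof}
Let $-1<x<1$ and $\phi(\zeta)=(1-x\zeta)^{-2k}=\sum d_jx^j\zeta^j$. Then
$\tilde\phi(y)=4^k((1-x)y+1+x)^{-2k}$. At $y=1/k$, the linear factor equals
$(1+1/k)(1-\tau x)$. Euler's beta integral and the normalization $\Lambda(1)=1$ give
\[
h(x):=\sum_{j=0}^\infty d_j\lambda_jx^j=\Lambda(\phi)=(1-x)^{1-k}(1-\tau x)^{-1-k}.
\]
This function satisfies $(1-x)(1-\tau x)h'=-2k\tau xh$. Comparing the coefficients of
$x^j$ and dividing by $d_j$, we obtain the assertion.
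\end{proof}

For an automorphic form $f$ of weight $k$, we define
\[
\beta(g)=|\Lambda(f_g)| .
\]
Since $\|f_g\|=\max b$ for all $g$, this is a continuous function on $\Gamma\bk G$.

We shall use the equidistribution of large circles (see \cite{EM}). It states that if
$\Phi$ is continuous on $\Gamma\bk G$ and $R_\theta(z)=e^{i\theta}z$, then
\begin{align}\label{equi}
\frac{1}{2\pi}\int_0^{2\pi}\Phi(R_\theta g)\,d\theta\longrightarrow\la\Phi\ra
\qquad\text{as }g\to\infty\text{ in }G .
\end{align}
Equidistribution was used in a similar way by C. McMullen \cite{Mc} to compute
asymptotic variances.

\begin{theorem}\label{transfer}
Let $f$ be an automorphic form of weight $k$. Then
\[
\rH\leq\la(\beta-1)^2\ra .
\]
\end{theorem}
\begin{proof}
Consider the holomorphic function
\[
F(z)=\int_0^1(1-t)^{k-1}f'(tz)\,dt .
\]
Write $r=(1-a)/(1+a)$ with $a>0$ small, and put
$\psi(t)=f\bigl(e^{i\theta}\frac{1-t}{1+t}\bigr)$. A change of variable gives
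\begin{align}\label{first}
r^k|F(re^{i\theta})|=2^{k-1}\left|\int_a^1\bigl((1+a)(1+t)\bigr)^{1-k}\,
\psi'(t)\,(t-a)^{k-1}dt\right| .
\end{align}
Define $g_{r,\theta}\in G$ by
\[
g_{r,\theta}\left(\frac{y-1}{y+1}\right)=e^{i\theta}\,\frac{1-kay}{1+kay}.
\]
For $\phi=f_{g_{r,\theta}}$, the function $\tilde\phi(y)$ is a unimodular multiple of
$(4ka)^k(1+t)^{-2k}\psi(t)$, where $t=kay$. Therefore
\begin{align}\label{second}
\beta(g_{r,\theta})=4^k|C_0|\,ka\left|\int_a^\infty
\bigl((1+t)^{-2k}\psi(t)\bigr)'\,(t-a)^{k-1}dt\right| .
\end{align}
By \eqref{growth}, $(1+t)^{-2k}\psi(t)$ is $O(t^{-k})$ and its derivative is
$O(t^{-k-1})$, uniformly in $\theta$ and $t>0$. Hence both integrals are $O(1/a)$, and
the range $t>1$ contributes $O(1)$ to the second one. On $[a,1]$ the two integrands
differ by $O(t^{-k}(t-a)^{k-1})$. So the two integrals differ by $O(\log(1/a))$. Since
$1-r^2\sim4a$, we can multiply $F$ by a constant so that
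\[
(1-r^2)|F(re^{i\theta})|=\beta(g_{r,\theta})+o(1),\qquad r\to1^-,
\]
uniformly in $\theta$. Now $g_{r,\theta}=R_\theta g_{r,0}$ and $g_{r,0}\to\infty$. By
\eqref{equi}, the mean of $((1-|z|^2)|F|-1)^2$ over the circle $|z|=r$ tends to
$\la(\beta-1)^2\ra$. The quotient in \eqref{rho} is an average of these circle means
whose weight moves to $r=1$, so it has the same limit.
\end{proof}

We write $\|\cdot\|_n$ for the norm of the Hardy space $H^n$ on $\D$, with normalized arc
length.

\begin{lemma}\label{fiber}
The function $P_g(\zeta)=\sum_{j\geq0}\lambda_jc_j(g)\zeta^j$ belongs to the disc
algebra, and
\[
\la\beta\ra=\la\|P_g\|_1\ra,\qquad
\la\beta^2\ra=\la b^2\ra\sum_{j=0}^\infty d_j\lambda_j^2 .
\]
\end{lemma}
\begin{proof}
The function $\theta\mapsto\Lambda(f_g\circ R_\theta)$ is continuous, and its absolute
value is $\beta(gR_\theta)$. By \eqref{growth} and Fubini's theorem, its Fourier series
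is $\sum_{j\geq0}\lambda_jc_j(g)e^{ij\theta}$. Right invariance of Haar measure gives
$\la\beta^n\ra=\la\|P_g\|_n^n\ra$ for $n=1,2$. For $n=2$ we apply Theorem
\ref{average}.
\end{proof}

\subsection{An inequality in $H^1$}
The obvious bound $\|P_g\|_1\geq b$ is too weak for our purpose. We need the next term.

\begin{lemma}\label{hardy}
Let $\phi=\sum\phi_j\zeta^j\in H^1$, let $J\geq2$ and $0<D\leq Y$. Suppose that
$|\phi_0|\leq Y$ and $\sum_{j=2}^J(j-1)|\phi_j|^2\leq D^2$. Then
\[
\|\phi\|_1\geq|\phi_0|+\frac{1}{2(2Y+D)}\sum_{j=2}^J|\phi_j|^2 .
\]
\end{lemma}
\begin{proof}
Put $N=\sum_{j=2}^J|\phi_j|^2$ and $\varepsilon=\|\phi\|_1-|\phi_0|$. Since $N\leq Y^2$,
we may assume that $\varepsilon\leq Y$. By the Riesz factorization theorem,
$\phi=\xi\eta$ with $\|\xi\|_2^2=\|\eta\|_2^2=\|\phi\|_1$. Let $\xi_i$, $\eta_i$ be the
Taylor coefficients of the factors, and set
\[
x=|\xi_0|,\quad x'=\|\xi-\xi_0\|_2,\quad y=|\eta_0|,\quad y'=\|\eta-\eta_0\|_2,\quad
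z=x'y' .
\]
Then $xy=|\phi_0|$, and $z\leq\varepsilon$ by the Cauchy--Schwarz inequality. We have
\begin{align*}
(xy'+x'y)^2&=\|\phi\|_1^2-(|\phi_0|-z)^2=(\varepsilon+z)(2|\phi_0|+\varepsilon-z)\\
&\leq(\varepsilon+z)(2Y+\varepsilon-z)\leq4\varepsilon Y,
\end{align*}
because the last product increases with $z$ for $z\leq Y$. In the sum
\[
N=\sum_{2\leq i+l\leq J}\overline{\phi_{i+l}}\,\xi_i\eta_l
\]
we separate the terms with $i=0$, those with $l=0$, and the others. Each $j$ can be
written as $i+l$ with $i,l\geq1$ in $j-1$ ways. Hence the Cauchy--Schwarz inequality
gives
\[
N\leq\sqrt N\,(xy'+x'y)+Dz\leq2\sqrt{N\varepsilon Y}+D\varepsilon
\leq\frac N2+(2Y+D)\varepsilon . \qedhere
\]
\end{proof}

\section{The Triangle Group $(2,6,13)$}
\subsection{Hyperbolic metrics with three cone points}
For $0<x<1$, let
\[
L(x)=\log\frac{\Gamma(x)}{\Gamma(1-x)},\qquad H(x)=\int_0^xL(t)\,dt,
\]
where $\Gamma(x)$ is the gamma function. Let $a_1,a_2,a_3>0$ satisfy
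$\chi=1-a_1-a_2-a_3>0$, and put $x_0=\chi/2$ and $x_i=x_0+a_i$ for $i=1,2,3$. There is a
unique metric $e^{\sigma}|dw|$ of curvature $-1$ on the Riemann sphere with cone angles
$2\pi a_1$, $2\pi a_2$, $2\pi a_3$ at $0$, $1$, $\infty$. Its area is $2\pi\chi$, and
\begin{align*}
\sigma&=(a_1-1)\log|w|+\sigma_1+o(1),&&w\to0,\\
\sigma&=(a_2-1)\log|w-1|+\sigma_2+o(1),&&w\to1,\\
\sigma&=-(a_3+1)\log|w|+\sigma_3+o(1),&&w\to\infty .
\end{align*}
The classical hypergeometric formula for this metric (see \cite{Ca,KRS}) gives
\begin{align}\label{sigma}
\sigma_i=\log2-L(a_i)+L(x_i)-\frac12\sum_{j=0}^3L(x_j).
\end{align}

Let $Q=(a_1-1)\log|w|+(a_2-1)\log|w-1|$, and let $m$ be the measure with density
$e^{2\sigma}/2\pi$, whose mass is $\chi$. Since $\Delta\sigma=e^{2\sigma}$, Liouville's
theorem and the behavior at infinity give
\begin{align}\label{potential}
\sigma(w)=Q(w)+\int\log|w-w'|\,dm(w')+\sigma_3 .
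\end{align}
Letting $w$ tend to $0$ and to $1$, we get
\begin{align}\label{logs}
\int\log|w|\,dm=\sigma_1-\sigma_3,\qquad\int\log|w-1|\,dm=\sigma_2-\sigma_3 .
\end{align}
We also need the quantity
\begin{align}\label{free}
\mathcal F&=\int\left(\sigma-Q-\frac12\right)dm-\frac12\iint\log|w-w'|\,dm(w)\,dm(w')\\
&=\frac12\int(\sigma-Q)\,dm-\frac\chi2+\frac{\chi\sigma_3}{2},\notag
\end{align}
where the second expression follows from \eqref{potential}.

\begin{lemma}\label{action}
We have
\[
\mathcal F=\chi\log2+\sum_{i=1}^3H(a_i)-\sum_{j=0}^3H(x_j).
\]
\end{lemma}
\begin{proof}
We fix $a_1$, $a_2$ and let $\chi$ vary in $(0,1-a_1-a_2)$. Let $\varrho_\chi$ be the
density of the probability measure $m/\chi$. For a density $\varrho$ in this family, put
\[
I(\varrho)=-\frac12\iint\log|w-w'|\,\varrho(w)\varrho(w'),\qquad
J_\chi(\varrho)=\int\left(\frac12\log\varrho-Q\right)\varrho+\chi I(\varrho).
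\]
The integrals are with respect to Lebesgue measure and converge absolutely. By
\eqref{potential},
\[
J_\chi(\varrho)-J_\chi(\varrho_\chi)=\frac12\int\varrho\log\frac{\varrho}{\varrho_\chi}
+\chi I(\varrho-\varrho_\chi)\geq0,
\]
since relative entropy is nonnegative, and so is the logarithmic energy of a signed
measure of total mass zero. Thus $j(\chi)=J_\chi(\varrho_\chi)$ is a minimum of affine
functions of $\chi$. It is concave, hence locally Lipschitz, and
$j'(\chi)=I(\varrho_\chi)$ almost everywhere. It is clearly bounded above as
$\chi\to0$. It is also bounded below, because $|w-w'|\leq(1+|w|)(1+|w'|)$ and Jensen's
inequality give
\[
j(\chi)\geq-\frac12\log\int e^{2Q}(1+|w|)^{2\chi}.
\]
Now $\mathcal F=\chi\bigl(\frac12\log(2\pi\chi)-\frac12+j(\chi)\bigr)$. Therefore
$\mathcal F\to0$ as $\chi\to0$, and by \eqref{potential},
\[
\frac{d\mathcal F}{d\chi}=\int(\sigma-Q)\varrho_\chi+2\chi I(\varrho_\chi)=\sigma_3
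\]
almost everywhere. The right hand side of the asserted formula also vanishes at
$\chi=0$, and its derivative is $\sigma_3$ by \eqref{sigma}.
\end{proof}

\begin{remark}
Lemma \ref{action} is a form of the Zamolodchikovs' formula for the classical Liouville
action \cite{ZZ}. See also Andreasson and Berman \cite{AB} for a treatment through the
free energy. We have included a proof in order to fix the normalization.
\end{remark}

\subsection{The form of weight $19/20$}
From now on,
\[
(a_1,a_2,a_3)=\left(\frac16,\frac1{13},\frac12\right),\qquad\chi=\frac{10}{39},\qquad
k=\frac{a_1+a_2}{\chi}=\frac{19}{20},\qquad p=\frac2k=\frac{40}{19}.
\]
Let $T\subset\D$ be a hyperbolic triangle with vertices $A$, $B$, $C$ and angles
$\pi/6$, $\pi/13$, $\pi/2$. Let $\Gamma$ be the orientation preserving subgroup of the
group generated by the reflections in its sides. Let $w$ be the meromorphic function
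which identifies $\Gamma\bk\D$ with the sphere and sends $A$, $B$, $C$ to $0$, $1$,
$\infty$. We define
\[
f_0=w^{-5/8}(1-w)^{-4/5}\left(\frac{w'}{2}\right)^k .
\]
The orders of this expression at $A$, $B$, $C$ are
\[
-\frac{15}{4}+5k=1,\qquad-\frac{52}{5}+12k=1,\qquad\frac54+\frac85-3k=0 .
\]
So it has a holomorphic branch on $\D$, whose zeros are simple and form the set
$Z=\Gamma A\cup\Gamma B$. Since $e^{\sigma(w)}|w'|=2/(1-|z|^2)$, the modulus $b_0$ of
$f_0$ satisfies
\begin{align}\label{modulus}
\log b_0=-k(\sigma-Q)+a_1\log|w|+a_2\log|w-1| .
\end{align}
In particular, $f_0$ is an automorphic form of weight $k$.

In a disc coordinate $z$ centered at $A$, we have
$|z|\sim e^{\sigma_1}|w|^{a_1}/(2a_1)$, and similarly at $B$. Hence $\log(b_0/|z|)$
tends to $\ell_1$ at $A$ and to $\ell_2$ at $B$, where
\begin{align}\label{slopes}
\ell_i=\log(2a_i)-(k+1)\sigma_i .
\end{align}
We set $\ell=(13\ell_1+6\ell_2)/19$.

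\begin{theorem}\label{means}
We have
\begin{align*}
\la\log b_0\ra&=\frac{a_1\sigma_1+a_2\sigma_2-2k\mathcal F}{\chi}-k,\\
\log\la b_0^p\ra&=L\left(\frac{13}{38}\right)+L\left(\frac3{19}\right)-\log(2\chi).
\end{align*}
\end{theorem}
\begin{proof}
For the first formula, we integrate \eqref{modulus} against $m/\chi$ and use
\eqref{logs} and \eqref{free}. The terms containing $\sigma_3$ cancel, because
$k\chi=a_1+a_2$. For the second, observe that
$b_0^pe^{2\sigma}=|w|^{2x-2}|1-w|^{2y-2}$ with $x=13/38$ and $y=3/19$. By the complex
beta integral, the integral of this function over $\C$ is
$\pi\exp\bigl(L(x)+L(y)+L(1-x-y)\bigr)$. Here $1-x-y=1/2$ and $L(1/2)=0$. We divide by
the area $2\pi\chi$.
\end{proof}

The side lengths of $T$ are given by
\begin{gather*}
\cosh AB=\sqrt3\cot\frac\pi{13}=7.0272\ldots,\qquad
\cosh AC=2\cos\frac\pi{13}=1.94188\ldots,\\
\cosh BC=\frac{\sqrt3}{2\sin(\pi/13)}=3.61875\ldots
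\end{gather*}
For $z\in\D$, let $s(z)=\tanh^2(d/2)$, where $d$ is the hyperbolic distance from $z$ to
$Z$. Thus $s=|z|^2$ in a coordinate centered at the nearest zero. Put
\[
s_0=\frac1{2k+1}=\frac{10}{29},\qquad d\nu(s)=\frac{2k\,ds}{(1-s)^2},\qquad
0\leq s\leq s_0 .
\]
Then $\nu$ is a probability measure.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item The set $\{s\leq8/25\}$ is a disjoint union of discs centered at the points of
$Z$. On $[0,8/25]$, the distribution of $s$ with respect to $\la\,\cdot\,\ra$ is $\nu$.
The discs about $\Gamma A$ and $\Gamma B$ contribute $\frac{13}{19}\nu$ and
$\frac6{19}\nu$ respectively.
\item In a coordinate centered at $B$, the only point of $Z$ in $|z|^2\leq3/4$ is $0$.
\item The set $T\cap\{s\geq s_0\}$ is nonempty. In a coordinate centered at $B$, it is
contained in $s_0\leq|z|^2\leq0.45$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T$ is a chamber of a reflection group, $A$ and $B$ are nearest points of their
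orbits to every point of $T$. In particular, the distance between $\Gamma A$ and
$\Gamma B$ is $AB$. The triangles around $A$ cover the disc of radius $AC$, and those
around $B$ cover the disc of radius $BC$. So distinct points of $\Gamma A$ are at least
$2AC$ apart, and distinct points of $\Gamma B$ are at least $2BC$ apart. We have
$2AC<AB<2BC$, and
\[
\tanh^2\frac{AC}2>\frac8{25},\qquad\tanh^2\frac{AB}2>\frac34 .
\]
This proves (2) and the disjointness in (1). A sector of angle $\pi a_i$ of the disc
$|z|^2\leq s$ has area $2\pi a_is/(1-s)$, and $T$ has area $\pi\chi$. This gives the rest
of (1).

Define $R$ by $\tanh^2(R/2)=s_0$, i.e. $\cosh R=39/19$. Let $P$ be the point of the side
$BC$ with $AP=R$. Then $\cosh CP=\cosh R/\cosh AC$, which gives
$\cosh BP=2.6339\ldots$ and $s_0<\tanh^2(BP/2)<0.45$. Hence $s(P)=s_0$. Let $P'$ be the
foot of the perpendicular from $P$ to $AB$. All points of the right triangles $ACP$ and
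$AP'P$ other than $P$ are at distance less than $R$ from $A$. The remaining right
triangle $BP'P$ lies within distance $BP$ of $B$. This proves (3).
\end{proof}

\subsection{Comparison with the circular cell}
Let $M_q=\int s^{q/2}(1-s)^{kq}\,d\nu$ and $\alpha=M_1/M_2$. The circular cell of weight
$k$ has the modulus
\[
X(s)=\alpha\,s^{1/2}(1-s)^k,
\]
which is increasing on $[0,s_0]$ and has its maximum at $s_0$. We normalize our form by
\[
f=\alpha e^{-\ell}f_0,\qquad b=\alpha e^{-\ell}b_0 .
\]
The evaluation of \eqref{slopes} and Theorem \ref{means} in the appendix gives
\begin{gather}
\alpha=2.8587\ldots,\qquad X(s_0)=1.12334\ldots,\qquad\ell_2-\ell<0.0037,\label{num1}\\
\int(X-1)^2d\nu<0.0518473,\qquad\int X^pd\nu<0.9499,\label{num2}\\
\la\log b\ra>\int\log X\,d\nu+0.000456,\qquad
\la b^p\ra<1.0013243\int X^pd\nu .\label{num3}
\end{gather}

\begin{lemma}\label{sup}
We have $b\leq e^{0.02}X(\min(s,s_0))$ on $\D$. In particular, $b<1.15$ everywhere, and
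$b<0.84$ where $s\leq1/10$.
\end{lemma}
\begin{proof}
The function $v=\log b-\log X(\min(s,s_0))$ is continuous and $\Gamma$-invariant, and
$v(B)=\ell_2-\ell$. In a coordinate centered at any zero, $\log b-\log X(|z|^2)$ is
harmonic away from the other zeros. So on the open set $\{s<s_0\}$, the function $v$ is
locally a maximum of finitely many harmonic functions. By the maximum principle, $v$
attains its maximum at a point $z_*$ with $s(z_*)\geq s_0$. Replacing $T$ by another
triangle of the tessellation, we may assume that $z_*\in T$.

We use a coordinate centered at $B$. By Lemma \ref{geometry}, $t=|z_*|^2$ lies in
$[s_0,0.45]$, and
\[
u(z)=\log b(z)-\log X(|z|^2)-v(B)
\]
is harmonic on $|z|^2\leq3/4$. It vanishes at $0$ and is a function of $z^{13}$. Put
$\delta=\max v-v(B)$ and $\omega(t)=\log X(s_0)-\log X(t)\geq0$. Since
$\log b\leq\log X(s_0)+\max v$, we have
\[
u(z)\leq\delta+\omega(|z|^2),
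\]
with equality at $z_*$. Hence $\delta+\omega(3/4)-u$ is nonnegative on
$|z|^2\leq3/4$. Harnack's inequality in the variable $z^{13}$ gives
\[
\omega(3/4)-\omega(t)\geq\frac{1-q}{1+q}\bigl(\delta+\omega(3/4)\bigr),\qquad
q=\left(\frac{4t}3\right)^{13/2},
\]
and therefore
\[
(1-q)\delta\leq2q\,\omega(3/4)-\omega(t).
\]
Let $y=t-s_0$. We have $\omega(3/4)<0.527$ and $q<0.0362$. Since $q$ is convex in $t$,
its values at $s_0$ and $0.45$ show that $q\leq0.0065+0.283y$. Also
$\omega(s_0)=\omega'(s_0)=0$ and
\[
\omega''(t)=\frac1{2t^2}+\frac{k}{(1-t)^2}\geq\bigl(2^{-1/3}+k^{1/3}\bigr)^3>5.6,
\]
so that $\omega(t)\geq2.8y^2$. It follows that
\[
(1-q)\delta\leq1.054\,(0.0065+0.283y)-2.8y^2<0.0148 .
\]
Thus $\delta<0.0154$, and $\max v<0.02$ by \eqref{num1}. The last two bounds follow from
\eqref{num1} and $X(1/10)<0.818$.
\end{proof}

\begin{theorem}\label{discrepancy}
We have $\la(b-1)^2\ra<0.05199$ and $\la b^2\ra<0.954$.
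\end{theorem}
\begin{proof}
Let $t_0=\log X(s_0)$ and
\[
\Psi(t)=(e^t-1)^2-0.503\,e^{pt}+\mu t,
\]
where $\mu=1.0756\ldots$ is chosen so that $\Psi'(t_0)=0$. With $x=e^t$, we have
\[
\Psi''(t)=x^p\bigl((4x-2)x^{1-p}-0.503\,p^2\bigr).
\]
The function $(4x-2)x^{1-p}$ is increasing on $(0,5)$ and is less than $2.228$ at
$x=1.15$, while $0.503\,p^2>2.229$. Hence $\Psi$ is concave for $e^t\leq1.15$, and its
maximum on this range is $\Psi(t_0)$. By Lemma \ref{sup}, this range contains all values
of $\log b$.

Let $0<s\leq8/25$. By the mean value property, the average of $\log b$ over the circle
$|z|^2=s$ is $\log X(s)+\ell_1-\ell$ about $A$ and $\log X(s)+\ell_2-\ell$ about $B$.
The average of these two numbers with weights $13/19$ and $6/19$ is $\log X(s)$.
Jensen's inequality and Lemma \ref{geometry} now give
\begin{align*}
\la\Psi(\log b)\ra&\leq\int_0^{8/25}\Psi(\log X)\,d\nu+\nu([8/25,s_0])\,\Psi(t_0)\\
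&\leq\int\Psi(\log X)\,d\nu+10^{-7}.
\end{align*}
For the second inequality, note that $\nu([8/25,s_0])<0.11$, and that on this interval
$0\leq t_0-\log X<0.0021$ and $|\Psi''(\log X)|<0.1$. Using \eqref{num2} and
\eqref{num3}, we obtain
\begin{align*}
\la(b-1)^2\ra&<0.0518473+0.503\cdot0.9499\cdot0.0013243-1.0756\cdot0.000456+10^{-7}\\
&<0.05199 .
\end{align*}
Finally, $\la b^2\ra\leq\la b^p\ra^k<0.9512^{0.95}<0.954$.
\end{proof}

\section{The Upper Bound for the Density}
For $k=19/20$ we have $\tau=1/39$, and Lemma \ref{recursion} becomes
\begin{align}\label{rec}
39\,(j+1.9)\lambda_{j+1}=j\,(40\lambda_j-\lambda_{j-1}).
\end{align}
Put $e_j=d_j\lambda_j^2$. These rational numbers have the following rounded values.
\[
\begin{array}{r|r|r}
j&-10^6\lambda_j&10^6e_j\\ \hline
2&8841.7&215.376\\
3&4650.5&77.457\\
4&2781.4&33.942\\
5&1853.2&17.780\\
6&1325.7&10.463\\
7&996.6&6.673
\end{array}
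\qquad\qquad
\begin{array}{r|r|r}
j&-10^6\lambda_j&10^6e_j\\ \hline
8&777.2&4.515\\
9&623.5&3.196\\
10&511.5&2.345\\
11&427.5&1.772\\
12&362.7&1.371\\
&&
\end{array}
\]

\begin{lemma}\label{sums}
We have
\[
\sum_{j=2}^{12}e_j>374.8\cdot10^{-6},\qquad\sum_{j=2}^\infty e_j<383.6\cdot10^{-6},
\]
and for every $g\in G$,
\[
\sum_{j=2}^{12}(j-1)\lambda_j^2|c_j(g)|^2<0.045^2 .
\]
\end{lemma}
\begin{proof}
By the table, $10^6\sum_{j=2}^{12}e_j$ lies between $374.88$ and $374.90$. The ratio
$\lambda_3/\lambda_2$ lies in $[1/2,1]$. By induction from \eqref{rec},
\[
\frac12\leq\frac{38}{39}\cdot\frac{j}{j+1.9}\leq\frac{\lambda_{j+1}}{\lambda_j}
\leq\frac{j}{j+1.9},\qquad j\geq3 .
\]
Therefore
\[
\frac{e_{j+1}}{e_j}\leq\frac{j^2}{(j+1)(j+1.9)}\leq\frac{j}{j+2.9},
\]
i.e. $1.9\,e_{j+1}\leq je_j-(j+1)e_{j+1}$. Summing over $j\geq12$, we get
$\sum_{j>12}e_j\leq12e_{12}/1.9<8.67\cdot10^{-6}$. This proves the second bound.

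The table also shows that $(j-1)\lambda_j^2\leq188\cdot10^{-6}\,(2/3)^j$ for
$2\leq j\leq12$. By \eqref{parseval} with $s=2/3$ and Lemma \ref{sup}, the last sum is at
most $188\cdot10^{-6}\cdot1.15^2\cdot3^{1.9}<0.045^2$.
\end{proof}

Since $|c_2(g)|$ depends only on the point $g(0)$, we may regard it as a function on
$\D$. Let $\mathbf 1_S$ be the characteristic function of $S=\{s\leq1/10\}$.

\begin{lemma}\label{core}
We have $\la\mathbf 1_S|c_2|^2\ra>0.49$.
\end{lemma}
\begin{proof}
We move a zero of $f$ to the origin and take $g(\zeta)=(\zeta+z)/(1+\bar z\zeta)$ with
$|z|^2=s$. The monomial of degree $n$ in the Taylor series of $f$ contributes to $f_g$
the corresponding multiple of
\[
(1-s)^k(\zeta+z)^n(1+\bar z\zeta)^{-n-2k}.
\]
The coefficient of $\zeta^2$ in this expression is $z^{n-2}$ times a function of $s$. So
the contributions of different monomials to $c_2$ are orthogonal on the circle
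$|z|^2=s$. For $n=1$, the coefficient is $-(2k+1)(1-s)^k(1-(k+1)s)\bar z$. Hence the
mean of $|c_2|^2$ over the circle is at least
\[
|f'(0)|^2(2k+1)^2s(1-s)^{2k}\bigl(1-(k+1)s\bigr)^2 .
\]
Here $|f'(0)|=\alpha e^{\ell_i-\ell}$, and by convexity the average of its square with
weights $13/19$ and $6/19$ is at least $\alpha^2$. Using Lemma \ref{geometry} and
$(1-s)^{2k-2}\geq1$, we find
\[
\la\mathbf 1_S|c_2|^2\ra\geq\alpha^2\cdot2.9^2\cdot1.9\int_0^{1/10}s(1-1.95s)^2ds
=0.495\ldots \qedhere
\]
\end{proof}

\begin{theorem}\label{main}
The hyperbolic zero packing density satisfies
\[
\rH<0.0522<\rho_* .
\]
\end{theorem}
\begin{proof}
We apply Lemma \ref{hardy} to $P_g$ with $J=12$ and $D=0.045$. We take $Y=0.84$ if
$g(0)\in S$, and $Y=1.15$ otherwise. The hypotheses hold by Lemmas \ref{sup} and
\ref{sums}. The two values of $2Y+D$ are $1.725$ and $2.345$, so
\[
2\|P_g\|_1\geq2b+\frac1{2.345}\sum_{j=2}^{12}\lambda_j^2|c_j|^2
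+\left(\frac1{1.725}-\frac1{2.345}\right)\lambda_2^2\,\mathbf 1_S|c_2|^2 .
\]
By Lemma \ref{core}, the mean of the last term is greater than
$0.153\cdot78\cdot10^{-6}\cdot0.49>5.8\cdot10^{-6}$. Taking means and using Theorem
\ref{average} and Lemma \ref{fiber}, we get
\[
\la(\beta-1)^2\ra\leq\la(b-1)^2\ra
+\la b^2\ra\left(\sum_{j=2}^\infty e_j-\frac1{2.345}\sum_{j=2}^{12}e_j\right)
-5.8\cdot10^{-6}.
\]
By Lemma \ref{sums}, the expression in parentheses is less than $223.8\cdot10^{-6}$.
Theorems \ref{transfer} and \ref{discrepancy} now give
\[
\rH<0.05199+0.954\cdot0.0002238-0.0000058<0.052198 . \qedhere
\]
\end{proof}

Combining this with \eqref{duality} and \eqref{dimension}, we have
\begin{corollary}
The maximal asymptotic variance of the Beurling transform satisfies $\Sigma^2>0.9478$.
For every sufficiently small $\kappa>0$, there is a $\kappa$-quasicircle of Hausdorff
dimension greater than $1+0.9478\,\kappa^2$.
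\end{corollary}

\appendix
\section{Numerical Values}
Here we verify \eqref{num1}--\eqref{num3}. Let $\gamma_E$ be Euler's constant and let
$\zeta(n)$ denote the Riemann zeta function. We have $L(1-x)=-L(x)$, and
\begin{gather*}
L(x)=-\log x-2\gamma_Ex-2\sum_{n=1}^\infty\frac{\zeta(2n+1)}{2n+1}\,x^{2n+1},\\
L\left(x+\tfrac12\right)=L(2x)-L(x)+(1-4x)\log2 .
\end{gather*}
These identities reduce all the values that we need to the series at points $x<1/3$,
where the ratio of consecutive terms of the sum is less than $1/9$. The values of $H$
are obtained by termwise integration. The numbers in this appendix which are given to
nine decimal places have errors less than $2\cdot10^{-9}$.
\[
\begin{array}{c|c|c}
x&L(x)&H(x)\\ \hline
a_1=1/6&1.595589804&0.449103387\\
a_2=1/13&2.475781069&0.270804367\\
x_0=5/39&1.904416495&0.382012454\\
x_1=23/78&0.859274551&0.603222749\\
x_2=8/39&1.340241614&0.505428103
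\end{array}
\]
For $a_3=1/2$ and $x_3=49/78$, we have
\[
L(x_3)\approx-0.515752241,\qquad H(a_3)-H(x_3)\approx0.032662077 .
\]
Also $L(13/38)+L(3/19)\approx2.303848635$. From \eqref{sigma}, \eqref{slopes}, Lemma
\ref{action} and Theorem \ref{means}, we get
\begin{gather*}
\sigma_1\approx-1.83725828,\qquad\sigma_2\approx-2.23648248,\qquad
\mathcal F\approx-0.56036343,\\
\ell_1\approx2.48404136,\qquad\ell_2\approx2.48933867,\qquad\ell\approx2.48571419,\\
\la\log b_0\ra\approx1.3371304,\qquad\log\la b_0^p\ra\approx2.97167801 .
\end{gather*}

For the circular cell, with $(x)_n$ the rising factorial, we have
\begin{align*}
M_1&=\frac{19}{10}\sum_{n=0}^\infty\frac{(21/20)_n}{n!}\,\frac{s_0^{\,n+3/2}}{n+3/2}
\approx0.331668609,\\
M_2&=\frac{10}9-\left(\frac{19}9-\frac{19}{29}\right)\left(\frac{19}{29}\right)^{9/10}
\approx0.116019347,\\
\log M_p&=\log\frac{361}{390}+\frac{39}{19}\log s_0\approx-2.262727662,\\
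\int\log\frac X\alpha\,d\nu&=\frac{19}{20}-\frac12\log\frac{19}{10}
-\frac{841}{200}\log\frac{29}{19}\approx-1.149040001 .
\end{align*}
In the series for $M_1$, the ratio of consecutive terms is less than $s_0$. It follows
that $\alpha\approx2.858735$, $X(s_0)\approx1.123344$, and
\[
\int(X-1)^2d\nu=1-\frac{M_1^2}{M_2}\approx0.05184722,\qquad
\int X^pd\nu=\alpha^pM_p\approx0.949896 .
\]
This gives \eqref{num1} and \eqref{num2}. Finally,
\begin{align*}
\la\log b\ra-\int\log X\,d\nu&=\la\log b_0\ra-\ell-\int\log\frac X\alpha\,d\nu
\approx0.00045617,\\
\log\la b^p\ra-\log\int X^pd\nu&=\log\la b_0^p\ra-p\ell-\log M_p\approx0.00132316 .
\end{align*}
The errors in these two numbers are less than $1.5\cdot10^{-7}$, which gives
\eqref{num3}.

\end{document}
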